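# Limits on the Amplitude and Rate of Uncertain Time-Varying Input Delays for Arbitrary Causal Controllers, and Near-Optimality of Predictor Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how large and how fast the variations of an uncertain input delay can be before no controller stabilizes a linear plant. For single-input plants, the answer is given by one explicit function $k$ of the unstable poles. For fast-varying delays, the largest deviation from a nominal value $D_0$ that any causal controller tolerates is $\min\{D_0,1/k(D_0)\}$ up to absolute constants, and a linear predictor feedback reaches it. For arbitrary bounds on amplitude and rate, we give a necessary condition and a sufficient condition. They agree up to a constant for each plant, and up to a logarithm uniformly over all plants. The results extend to a class of diagonal boundary control systems.

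**Keywords:** Time-varying delay; Predictor feedback; Delay margin; Fundamental limitations; Boundary control.

## 1 Introduction

Predictor feedback compensates any known constant input delay [1]. It also compensates a time-varying delay whose future values are known [13]. Since such knowledge is rarely available, much effort has gone into its robustness.

Small constant mismatches were treated in [12], perturbations of small amplitude and rate in [3], and perturbations of small amplitude only in [11]. LMI conditions followed in [21] and in the work of Lhachemi, Prieur and Shorten [15], which also covers boundary control systems and is our starting point. Predictors using the current value of a slowly varying delay were studied in [5], and a recent synthesis method is given in [22]. All these conditions are sufficient. They do not tell whether a small certified margin is due to the analysis, to the controller, or to the plant.

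Less is known in the converse direction. For constant unknown delays, linear time-invariant (LTI) controllers have a finite delay margin on exponentially unstable plants [17]. Lower bounds on this margin were obtained by interpolation in [19, 20], and [19] also treats time-varying delays. This limitation is specific to LTI control: periodic controllers tolerate constant delays in an arbitrarily large range [18], and even sufficiently slow variations [9]. Nilpotent plants tolerate large fast-varying delays [24]. To our knowledge, it was first observed in [8] that some limitation remains for time-varying delays, even with nonlinear controllers. We know of no matching necessary and sufficient conditions for general plants.

The first contribution of this paper provides such conditions (Theorem 1). The necessary one holds for every causal controller, including nonlinear and adaptive controllers that measure the current delay. The sufficient one is met by a predictor that measures only the state. Two consequences are the following.

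- Against fast-varying delays, no controller improves on a linear predictor by more than an absolute factor, whatever the order and the poles of the single-input plant.
- If the delay lies in an interval of half-width $\delta$ with upper end $h\ge1$, and its rate is at most $r$, then stabilizability is decided by the size of $\min(\delta,r)\,h^qe^{\lambda h}$. Here $\lambda>0$ is the growth rate of the plant and $q+1$ is the size of its dominant Jordan block.

The second contribution carries these results over to diagonal boundary control systems (Theorem 2).

The necessity proof exposes the controller to a random delay. Bounding stabilizability through multiplicative noise is a classical idea [2, 6]. The new steps are a delay process whose effect on an arbitrary input can be computed exactly, and the passage from the resulting resolvent bounds to a norm bound. The latter uses the reproducing kernel thesis for Hankel operators [4, 23], in the spirit of [10].

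Section 2 treats finite-dimensional plants and Section 3 boundary control systems. An example is given in Section 4, and Section 5 concludes.

**Notation.** The field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $j^2=-1$. Vectors carry the Euclidean norm and matrices the induced norm. The $L^2$ norm is $\|\cdot\|_2$, and $\hat f(\omega)=\int e^{-j\omega t}f(t)\,dt$. A scalar added to a matrix stands for a multiple of the identity. We write $\log^+=\max(\log,0)$.

## 2 Achievable delay-robustness for LTI systems

### 2.1 Problem setting and existing result

Consider
$$\dot x(t)=Ax(t)+Bv(t),\qquad v(t)=u(t-D(t)),\qquad x(0)=x_0, \tag{1}$$
where $A\in\mathbb K^{n\times n}$, $B\in\mathbb K^{n\times m}$, the pair $(A,B)$ is stabilizable, and $u=0$ at negative times. Fix $0<\delta<D_0$ and $r\in(0,\infty]$. A delay $D:\mathbb R_+\to\mathbb R$ is *admissible* if it is continuous, $|D-D_0|\le\delta$, and $D$ is $r$-Lipschitz. The last requirement is void when $r=\infty$. We set
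$$h=D_0+\delta,\qquad \mu(\sigma)=\min(\delta,r\sigma)\quad(\sigma>0).$$
Up to a factor 2, $\mu(\sigma)$ is the uncertainty on the value of the delay $\sigma$ time units ahead.

**Definition 1.** A *causal controller* specifies $u(t)$ as a Borel function of $t$, $x_0$ and $D|_{[0,t]}$. It is a *state feedback* if $u(t)$ is determined by $x|_{[0,t]}$. It *stabilizes* (1) if there are $C_0,\kappa>0$ such that
$$\|x(t)\|+\|u(t)\|\le C_0e^{-\kappa t}\|x_0\|$$
for all $t\ge0$, all $x_0$ and all admissible $D$.

Every measurable state or output feedback, with or without memory, is a causal controller. It is shown in [11, 15] that the constant-delay predictor stabilizes (1) for $r=\infty$ if $\delta$ is small enough.

The Hurwitz part of $A$ is driven by an exponentially decaying input and does not affect the problem. We discard it. Thus the eigenvalues $p_1,\dots,p_n$ of $A$ satisfy $\operatorname{Re}p_i\ge0$, and $(A,B)$ is controllable. Introduce the classical triangular model
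$$\mathsf b_i=\sqrt{2\operatorname{Re}p_i},\qquad 
\mathsf A_{il}=\begin{cases}p_i,& i=l,\\ \mathsf b_i\mathsf b_l,& i>l,\\ 0,& i<l,\end{cases}$$
and the function
$$k(t)=\|\mathsf Ae^{\mathsf At}\|. \tag{2}$$
Our conditions involve the two numbers
$$\Lambda=\sup_{0<\sigma\le h}\mu(\sigma)\,k(h-\sigma),\qquad
J[k]=r\int_0^{\min(h,\delta/r)}k(h-\sigma)\,d\sigma, \tag{3}$$
with $J[k]=\delta k(h)$ when $r=\infty$. Both weigh the uncertainty that is left $\sigma$ time units ahead by its amplification over the remaining time $h-\sigma$.

### 2.2 Preliminary results on predictor design

For $\varepsilon>0$, let $W_\varepsilon\succ0$ solve $(A+\varepsilon)W+W(A+\varepsilon)^*=BB^*$, and put
$$k_\varepsilon(t)=\|W_\varepsilon^{-1/2}Ae^{At}W_\varepsilon^{1/2}\|.$$

**Lemma 1.** *We have $\mathsf A+\mathsf A^*=\mathsf b\mathsf b^*$ and, for $s,t\ge0$,*
$$\|e^{-\mathsf At}\|\le1,\qquad k(t)\le k(t+s)\le e^{k(0)s}k(t).$$
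*If $m=1$, then $k_\varepsilon\to k$ locally uniformly as $\varepsilon\to0$. If moreover $\operatorname{Re}p_i>0$ for all $i$, then $(A,B)$ is similar over $\mathbb C$ to $(\mathsf A,\mathsf b)$.*

**Proof.** The identity is immediate, and it implies the inequalities. If all $\operatorname{Re}p_i>0$, it also gives
$$\int_0^\infty e^{-\mathsf At}\mathsf b\mathsf b^*e^{-\mathsf A^*t}dt=I,$$
so $(\mathsf A,\mathsf b)$ is controllable. Two controllable single-input pairs with the same characteristic polynomial are similar, which proves the last claim.

Apply this to $(A+\varepsilon,B)$, and let $\mathsf A_\varepsilon$ be the model built on the numbers $p_i+\varepsilon$. The similarity maps $W_\varepsilon$ to $I$. Hence $k_\varepsilon(t)=\|(\mathsf A_\varepsilon-\varepsilon)e^{(\mathsf A_\varepsilon-\varepsilon)t}\|$, and $\mathsf A_\varepsilon\to\mathsf A$. ∎

We next build a predictor that uses forecasts of the delay. Fix $\varepsilon>0$ and choose coordinates in which $W_\varepsilon=I$. Let $t_0\ge0$ and $0=\sigma_0<\dots<\sigma_N<H$.

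The controller generates a *planned input* $U$, which vanishes on $(-\infty,t_0+H]$. The value $U(t+H)$ is computed at time $t$. Suppose that the plant receives $v=\xi$ before $t_0$, and
$$v(t)=U(t-\theta_0(t))+\xi(t),\qquad t\ge t_0,$$
where $\theta_0$ is measurable and $\xi$ is a perturbation. Let $\theta_1,\dots,\theta_N$ be forecasts of $\theta_0$, and set $\theta_{N+1}=0$. We assume the following on $[t_0,\infty)$, for some constants $d_i>0$.

- (a) For $0\le i\le N$, we have $|\theta_i|\le H-\sigma_N$ and $|\theta_i-\theta_{i+1}|\le d_i$.
- (b) For $1\le i\le N$, the function $\theta_i$ is $\frac12$-Lipschitz, and its values up to $t+\sigma_i$ are known at time $t$.

Put $e_i(t)=U(t-\theta_i(t))-U(t-\theta_{i+1}(t))$, so that $v=U+\xi+\sum_{i=0}^Ne_i$. The predictor
$$z(t)=e^{AH}x(t)+\int_t^{t+H}e^{A(t+H-s)}BU(s)\,ds+\sum_{i=1}^N\int_t^{t+\sigma_i}e^{A(t+H-s)}Be_i(s)\,ds \tag{4}$$
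is available at time $t$.

Let $\rho=\sqrt2$ if $N=0$, and $\rho=2$ otherwise. Choose positive numbers $k_i\ge k_\varepsilon(H-\sigma_i)$ and, for $\kappa>0$, set
$$\gamma_i^2=\frac{k_i}{\rho d_i},\qquad F_i=(A+2\kappa)e^{A(H-\sigma_i)},\qquad P=I-\sum_{i=0}^N\gamma_i^{-2}F_iF_i^*.$$
For $t\ge t_0$, the control law is
$$\begin{aligned}\dot U(t+H)+2\kappa U(t+H)&=\nu(t):=-B^*P^{-1}\zeta(t),\\ \zeta(t)&=(A+2\kappa)z(t)+BU(t+H).\end{aligned} \tag{5}$$

**Lemma 2.** *Assume that $\rho\sum_{i=0}^Nd_ik_i<1$. For every small enough $\kappa>0$, we have $P\succ0$, and there is $C_1$ such that $\|\xi(t)\|\le Le^{-2\kappa t}$ implies*
$$\|x(t)\|+\|U(t+H)\|\le C_1e^{-\kappa t}(\|x_0\|+L).$$
*The constants $\kappa$ and $C_1$ do not depend on the functions $\theta_i$.*

**Proof.** Let $\vartheta_0=\rho\sum_id_ik_i<1$. Then
$$\sum_i\gamma_i^{-2}k_i^2=\sum_i\gamma_i^2\rho^2d_i^2=\vartheta_0.$$
Since $\|F_i\|\le k_i+O(\kappa)$, we have $P\succ0$ for small $\kappa$. We also take $\kappa\le\varepsilon$.

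Write $\tilde e_0=e_0+\xi$ and $\tilde e_i(t)=e_i(t+\sigma_i)$ for $i\ge1$. Differentiating (4) gives
$$\dot z=Az+BU(\cdot+H)+\sum_ie^{A(H-\sigma_i)}B\tilde e_i,\qquad \dot\zeta=A\zeta+B\nu+\sum_iF_iB\tilde e_i .$$
The $F_i$ commute with $A$, so
$$(A+\varepsilon)P+P(A+\varepsilon)^*=BB^*-\sum_i\gamma_i^{-2}F_iBB^*F_i^*.$$
Let $V=\zeta^*P^{-1}\zeta$ and $\pi_i=B^*F_i^*P^{-1}\zeta$. Then
$$\dot V+2\varepsilon V=-\|\nu\|^2+\sum_i\left(2\operatorname{Re}\pi_i^*\tilde e_i-\gamma_i^{-2}\|\pi_i\|^2\right)\le-\|\nu\|^2+\sum_i\gamma_i^2\|\tilde e_i\|^2. \tag{6}$$

Put $y(t)=\dot U(t+H)$ and $\|f\|_T^2=\int_{t_0}^Te^{2\kappa t}\|f(t)\|^2dt$. Expanding the square in (5) yields
$$\|\nu\|_T^2=\|y\|_T^2+2\kappa e^{2\kappa T}\|U(T+H)\|^2. \tag{7}$$

Now $e_i(t+\sigma_i)$ is, up to sign, the integral of $\dot U$ over an interval of length at most $d_i$. This interval lies in $[t-H,t+H]$, and one of its endpoints is $\phi_i(t)=t+\sigma_i-\theta_{i+1}(t+\sigma_i)$. Let $G(t)=e^{2\kappa t}\|y(t)\|^2\mathbf 1_{[t_0,T]}(t)$. By Cauchy–Schwarz, for $t\le T$,
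$$e^{2\kappa t}\|e_i(t+\sigma_i)\|^2\le d_ie^{4\kappa H}\int_{-d_i}^{d_i}G(\phi_i(t)+s-H)\,ds.$$
We have $\dot\phi_i\ge\frac12$, and $\dot\phi_0=1$ when $N=0$. Integration in $t$ therefore gives
$$\|e_i(\cdot+\sigma_i)\|_T\le\rho d_ie^{2\kappa H}\|y\|_T.$$

Choose $\kappa$ so that $\vartheta_0e^{4\kappa H}<1$. Multiply (6) by $e^{2\kappa t}$, integrate, use (7), and absorb $\xi$ by Young's inequality. This bounds
$$e^{2\kappa T}\left(V(T)+2\kappa\|U(T+H)\|^2\right)$$
by a constant times $(\|x_0\|+L)^2$. So $\zeta$, $U$ and the $e_i$ decay at rate $\kappa$. Since $A+2\kappa$ is invertible, so does $z$, and then so does $x$ by (4). ∎

**Lemma 3.** *Let $\bar k$ be continuous, positive and nondecreasing, with $\bar k\ge k_\varepsilon$ on $[0,h]$ for some $\varepsilon>0$.*

1. *If $\sqrt2\,\delta\,\bar k(D_0)<1$, an LTI predictor feedback stabilizes (1) for every $r$.*
2. *If $J[\bar k]<1/18$, a state feedback stabilizes (1).*

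**Proof.** For the first claim, apply Lemma 2 with $N=0$, $H=D_0$, $t_0=0$, $u(t)=U(t+D_0)$, $\theta_0=D-D_0$ and $\xi=0$.

If $r\ge1/10$, then $J[\bar k]\ge\min(1,r)\,\delta\,\bar k(D_0)$, so the second claim follows from the first. Assume now that $r<1/10$. If $x_0=0$, we use $u=0$. Otherwise take $H=h$, $t_0=4h$ and a small step $\eta\le rh/2$.

*Reading the delay.* The input will equal a constant $u_l$ on $[l\eta,(l+1)\eta)$, and the vectors $Bu_l$ will be pairwise distinct. The past state determines $Bv=\dot x-Ax$ almost everywhere. For $t\ge h$, it thus determines the index $l(t)=\lfloor(t-D(t))/\eta\rfloor$ and the number
$$D_{\rm q}(t)=t-\eta\,l(t)\in[D(t),D(t)+\eta).$$
For $t\ge2h$, put
$$D_{\rm e}(t)=\min\Big\{h,\ \frac r\eta\int_{t-\eta/r}^tD_{\rm q}(s)\,ds\Big\}.$$
This function is $2r$-Lipschitz, takes values in $[D_0-\delta,h]$, and satisfies $|D_{\rm e}-D|\le2\eta$.

*The input.* Set
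$$u_l=U(l\eta+D_{\rm e}(l\eta))+\xi_l,$$
where the first term is zero for $l\eta\le t_0$. To define $\xi_l$, fix a unit vector $u^\circ$ with $Bu^\circ\ne0$. Take $\xi_l=\|x_0\|e^{-2\kappa l\eta}u^\circ/i$, where $i\ge1$ is the least integer that makes $Bu_l$ differ from all earlier values.

For $t\ge t_0$, the plant receives $U(t-\theta_0(t))+\xi(t)$, where
$$\theta_0(t)=D_{\rm q}(t)-D_{\rm e}(t-D_{\rm q}(t)),\qquad \|\xi(t)\|\le e^{2\kappa(h+\eta)}\|x_0\|e^{-2\kappa t}.$$

*The forecasts.* For $t\ge3h$, let $\theta_{\rm e}(t)=D_{\rm e}(t)-D_{\rm e}(t-D_{\rm e}(t))$. This function is $5r$-Lipschitz, and
$$|\theta_{\rm e}|\le2\mu(h)\le h/5,\qquad |\theta_0-\theta_{\rm e}|\le4\eta.$$
Let $\sigma^*=\min(\delta/r,h/2)$ and $\sigma_i=i\sigma^*/N$. Put $\theta_i(t)=\theta_{\rm e}(t-\sigma_i)$ for $1\le i\le N$. Since $\mu(h)\le2r\sigma^*$, conditions (a) and (b) hold with
$$d_0=5r\sigma^*/N+4\eta,\qquad d_i=5r\sigma^*/N\quad(0<i<N),\qquad d_N=4r\sigma^*.$$
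Take $k_i=\bar k(h-\sigma_i)$. As $N\to\infty$ and $\eta\to0$,
$$\sum_id_ik_i\to5r\int_0^{\sigma^*}\bar k(h-\sigma)\,d\sigma+4r\sigma^*\bar k(h-\sigma^*)\le9J[\bar k]<\tfrac12 .$$
Hence Lemma 2 applies.

In both designs, the closed loop has a unique solution by the method of steps. Indeed $D\ge D_0-\delta>0$, and on each step (5) is a linear Volterra equation for $U$. ∎

### 2.3 Preliminary results on arbitrary controllers

In this subsection, $m=1$ and we write $b$ for $B$. We assume that some causal controller stabilizes (1). The letters $c$ and $C$ denote absolute positive constants. Each proof uses only one initial state, and the data may be complex.

It is convenient to describe the delay by the time at which the input is sent. Let $0<a\le\delta$, and let $\vartheta:\mathbb R\to[-a,a]$ be Lipschitz with constant $\min(1,r)/2$. Define
$$\Psi(s)=s+h-a+\vartheta(s),\qquad D(t)=t-\Psi^{-1}(t),\qquad h_1=h-2a.$$
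Then $D\in[h_1,h]$ and $\dot D=\dot\vartheta/(1+\dot\vartheta)$, so $D$ is admissible. Moreover,
$$u(t)\ \text{depends only on}\ \vartheta|_{(-\infty,\,t-h_1]}. \tag{8}$$
Stability implies $x_0+\int_0^\infty e^{-At}bv(t)\,dt=0$. Substituting $t=\Psi(s)$ and multiplying by $Ae^{A(h-a)}$, we obtain
$$\int_{\mathbb R}E'(s)\,b\,u(s)\,ds=Ae^{A(h-a)}x_0,\qquad E(s)=e^{-A(s+\vartheta(s))}. \tag{9}$$
The right side does not depend on $\vartheta$. This is what we exploit.

**Lemma 4.** *Every eigenvalue $p$ of $A$ satisfies $\mu(h)\,|\operatorname{Im}p|\le12\pi$.*

**Proof.** Project on a left eigenvector, so that $A=p$ and $x_0\ne0$. Suppose that the inequality fails. Put $a=\pi/|\operatorname{Im}p|<\mu(h)/12$ and $\tau=h/6$.

The numbers $e^{\pm pa/2}$ are purely imaginary, with opposite signs. So there are i.i.d. variables $X_l\in\{\pm a/2\}$, $l\in\mathbb Z$, with $\mathbb Ee^{-pX_l}=0$. Let $\psi$ be the trapezoid that is supported in $[0,3]$ and equals 1 on $[1,2]$. Set
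$$\vartheta(s)=\sum_lX_l\,\psi(s/\tau-l).$$
Then $|\vartheta|\le a$, $|\dot\vartheta|\le a/\tau\le\min(1,r)/2$ and $h_1>3\tau$.

For each $s$, one of the weights $\psi(s/\tau-l)$ equals 1. Hence $\mathbb EE(s)=0$, and $\mathbb EE'(s)=0$ almost everywhere. By (8), $E'(s)$ and $u(s)$ are independent. The left side of (9) therefore has mean zero, while the right side is not zero. ∎

For the rest of this subsection, we assume that all $\operatorname{Re}p_i>0$. By Lemma 1, we may take $(A,b)=(\mathsf A,\mathsf b)$. Define
$$\mathcal Cf=\int_0^\infty e^{-At}b\,f(t)\,dt,\qquad (\mathcal Oy)(t)=b^*e^{-At}y\quad(t\ge0).$$
The identity $A+A^*=bb^*$ gives $\mathcal C\mathcal C^*=\mathcal O^*\mathcal O=I$. We also set
$$X=Ae^{Ah},\qquad R_{\tau,\omega}=(1+\tau(A-j\omega))^{-1},\qquad T(\tau)=\sup_{\omega\in\mathbb R}\sqrt\tau\,\|XR_{\tau,\omega}^4b\|.$$
Note that $\|R_{\tau,\omega}\|\le1$, and that all functions of $A$ commute. The next lemma is the main step.

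**Lemma 5.** *If $1/\|A\|\le\tau\le h$, then $T(\tau)\le C\,(\|A\|+1/\mu(\tau))$.*

**Proof.** We have $R_{8\tau,\omega}=\left(\tfrac18+\tfrac78R_{8\tau,\omega}\right)R_{\tau,\omega}$, so $T(8\tau)\le\sqrt8\,T(\tau)$. Also $\mu(8\tau)\le8\mu(\tau)$. It therefore suffices to prove that $aT(\tau)\le C$ when
$$\frac1{8\|A\|}\le\tau\le\frac h8,\qquad a=c_0\min\Big(\mu(\tau),\frac1{\|A\|}\Big).$$
Here $c_0\le1/16$ is an absolute constant fixed below. Note that $a/\tau\le\min(1,r)/2$ and $h_1>4\tau$. Fix $x_0\neq0$ and $\omega_0\in\mathbb R$. Write $R_\omega=R_{\tau,\omega}$ and $R=R_{\omega_0}$.

*Step 1: the random delay.* Let $\varphi(t)=e^{-t}\min(t,2-t)$ on $[0,2]$, and $\varphi=0$ elsewhere. Then $0\le\varphi\le1$ and $|\varphi'|\le1$. Its Laplace transform is $(1-e^{-1-w})^2/(1+w)^2$.

Let $\Pi$ be a Poisson process on $\mathbb R$ of rate $\beta=1/(2\tau)$, whose points $s_l$ carry independent fair signs $\epsilon_l$. Let $\chi_s$ be the indicator that $\Pi$ has no point in $[s-2\tau,s)$. Following Matérn's hard-core construction, set
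$$\vartheta(s)=a\sum_l\chi_{s_l}\,\epsilon_l\,\varphi\Big(\frac{s-s_l}\tau\Big).$$
The retained bumps do not overlap, so every realization gives an admissible delay. The process $\vartheta$ is stationary, and $E(s)$ and $E'(s)$ depend only on the points in $[s-4\tau,s]$. Thus
$$\mathbb EE'(s)=-AQe^{-As},\qquad Q=\mathbb Ee^{-A\vartheta(0)},\qquad \|Q-I\|\le e^{c_0}-1.$$

For a square-integrable functional $F$ of $\Pi$, define
$$\partial_sF=\tfrac12\,\mathbb E\big[F(\Pi+\delta_{s,+})-F(\Pi+\delta_{s,-})\ \big|\ \Pi|_{(-\infty,s)}\big],$$
where $\delta_{s,\pm}$ is an added point at $s$ with sign $\pm$. The variance identity [14, Thm 1.5] states that
$$\operatorname{Var}F=\frac\beta2\int\mathbb E\big(|g_{s,+}|^2+|g_{s,-}|^2\big)ds,$$
where $g_{s,\pm}=\mathbb E\big[F(\Pi+\delta_{s,\pm})-F(\Pi)\,\big|\,\Pi|_{(-\infty,s)}\big]$. Since $\partial_sF=(g_{s,+}-g_{s,-})/2$, it follows that
$$\beta\int_{\mathbb R}\mathbb E|\partial_sF|^2ds\le\mathbb E|F|^2. \tag{10}$$

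*Step 2: the effect of each sign must be cancelled.* Apply $\partial_s$ to (9). The right side gives zero. On the left, call the integration variable $t$ and distinguish two ranges.

For $t<s+h_1$, the input $u(t)$ is determined by the points before $s$, by (8). The sign at $s$ affects $E(t)$ only on $[s,s+2\tau]$, and only if $\chi_s=1$. In that case no other bump is active there. This range therefore contributes $-\chi_se^{-As}\Xi(s)$, where
$$\Xi(s)=\int_0^{2\tau}S'(t)\,b\,u(s+t)\,dt,\qquad S(t)=e^{-At}\sinh\big(aA\varphi(t/\tau)\big).$$

For $t>s+h_1$, the factor $E'(t)$ depends only on points later than $t-h_1>s$. It is unaffected by the added point and independent of $u(t)$, so it can be replaced by its mean.

With $f_s(t)=\partial_su(s+h_1+t)$, we obtain
$$\chi_s\,\Xi(s)=-AQe^{-Ah_1}\mathcal Cf_s. \tag{11}$$

Let $M(w)=w\,(1+\tau(w-j\omega_0))^{-2}$. This is the Laplace transform of a causal kernel $\mathfrak m\in L^1$, and $AR^2\mathcal Cf=\mathcal C(\mathfrak m*f)$. Put
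$$Z(s)=R^2Q^{-1}e^{Ah_1}\Xi(s).$$
Since $\partial_su$ vanishes before $s+h_1$, equation (11) gives $\chi_s\|Z(s)\|\le\|\mathfrak m*\partial_su\|_2$.

The variable $Z(s)$ depends only on points before $s+2\tau-h_1<s-2\tau$. So it is independent of $\chi_s$, whose mean is $1/e$. Apply (10) to $F=(\mathfrak m*u)(t)$ and integrate over $t$. This yields
$$\frac1{2e\tau}\,\mathbb E\|Z\|_2^2\le\mathbb E\|\mathfrak m*u\|_2^2. \tag{12}$$

*Step 3: a lower bound for $Z$.* Since $S(0)=S(2\tau)=0$,
$$\hat\Xi(\omega)=-j\omega\,\hat u(\omega)\int_0^{2\tau}S(t)e^{j\omega t}dt\;b.$$
Expanding the hyperbolic sine, the integral equals $a\tau AR_\omega^2V_\omega$, where
$$V_\omega=\big(I-e^{-1}e^{-\tau(A-j\omega)}\big)^2+\sum_{l\ge3,\ l\ \rm odd}\frac{(aA)^{l-1}}{l!}\int e^{-\tau(A-j\omega)t}\,\lambda_l(dt).$$
Here $\lambda_l=(1+\frac d{dt})^2(\varphi^l)$ is a measure on $[0,2]$ of total variation at most $Cl^2$.

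The first term of $V_\omega$ has an inverse of norm at most $(1-1/e)^{-2}$. The sum has norm at most $Cc_0^2$. We fix $c_0$ so small that $\|V_\omega^{-1}\|\le C$ for all $\omega$. Then
$$\hat Z(\omega)=-j\omega\,\hat u(\omega)\,a\tau\,\big[Q^{-1}e^{-2aA}V_\omega\big]\,R_\omega^2R^2Xb,$$
and the bracket has an inverse of norm at most $C$.

Next, $RR_\omega^{-1}=I+j\tau(\omega_0-\omega)R$. Hence
$$\|R^4Xb\|\le2\big(1+\tau^2(\omega-\omega_0)^2\big)\,\|R_\omega^2R^2Xb\|.$$
Since $|M(j\omega)|=|\omega|/(1+\tau^2(\omega-\omega_0)^2)$, we obtain
$$\|\hat Z(\omega)\|\ge c\,a\tau\,\|XR^4b\|\,|M(j\omega)\hat u(\omega)|.$$
By Plancherel's theorem and (12),
$$c\,a^2\tau\,\|XR^4b\|^2\ \mathbb E\|\mathfrak m*u\|_2^2\le\mathbb E\|\mathfrak m*u\|_2^2.$$
The expectation is finite by stability. It is positive because (9) forces $u\ne0$ in $L^2$. Dividing by it and taking the supremum over $\omega_0$ gives $aT(\tau)\le C$. ∎

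To pass from $T$ to $k$, we use the reproducing kernel thesis for Hankel operators ([4]; [23, Thm 1.1], transferred to the half-plane). It states that for $g\in L^1\cap L^2(\mathbb R_+)$, the operator $\Gamma_gf(t)=\int_0^\infty g(t+s)f(s)\,ds$ on $L^2(\mathbb R_+)$ satisfies
$$\|\Gamma_g\|\le2\sqrt e\,\sup_{\operatorname{Re}w>0}\sqrt{2\operatorname{Re}w}\ \|\Gamma_ge^{-w\cdot}\|_2. \tag{13}$$

**Lemma 6.** *If $1/\|A\|\le\sigma\le h$, then $k(h-\sigma)\le C(\|A\|+K)$, where $K=\sup_{\sigma\le\tau\le h}T(\tau)$.*

**Proof.** Let $Y=Xe^{-A\sigma}$, so that $\|Y\|=k(h-\sigma)$. We first show that
$$\|Y(w+A)^{-4}b\|\le CK(\operatorname{Re}w)^{-7/2}\qquad\text{for }\operatorname{Re}w\ge1/h. \tag{14}$$
For $\operatorname{Re}w\le1/\sigma$, this follows from the definition of $T$ and from $\|e^{-A\sigma}\|\le1$.

To treat $\operatorname{Re}w>1/\sigma$, let $g=\mathcal OXb$. Let $\psi$ be a smooth cutoff that vanishes for $t\le\sigma/2$, equals 1 for $t\ge\sigma$, and satisfies $|\psi^{(i)}|\le C\sigma^{-i}$ for $i\le4$. For $w_0=1/\sigma+j\omega_0$, put $f=\mathcal OX(w_0+A)^{-4}b$. Then $\|f\|_2\le\sigma^{7/2}K$ and $g=(w_0-\frac d{dt})^4f$. Consequently,
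$$\psi g=\sum_{i=0}^4\binom4i\Big(w_0-\frac d{dt}\Big)^{4-i}\big(\psi^{(i)}f\big).$$
Taking Fourier transforms, we get for every $\omega_0$
$$\int_{|\omega-\omega_0|\le1/\sigma}|\widehat{\psi g}|^2d\omega\le CK^2/\sigma. \tag{15}$$
On the other hand, because $\mathcal O$ is an isometry,
$$\|Y(w+A)^{-4}b\|^2=\int_\sigma^\infty\Big|\int_0^\infty(\psi g)(t+s)\,\frac{s^3e^{-ws}}6\,ds\Big|^2dt\le\frac1{2\pi}\int\frac{|\widehat{\psi g}(\omega)|^2}{|w-j\omega|^8}\,d\omega.$$
Summing (15) over consecutive intervals of length $2/\sigma$ proves (14).

The identity $(w+A)^{-1}=3\int_0^\infty s^2(w+s+A)^{-4}ds$ turns (14) into
$$\|Y(w+A)^{-1}b\|\le CK(\operatorname{Re}w)^{-1/2}\qquad\text{for }\operatorname{Re}w\ge1/h.$$
Let $\mathcal E$ denote multiplication by $e^{-t/h}$. The operator $\Gamma=\mathcal E\mathcal OY\mathcal C\mathcal E$ is a Hankel operator, and $\|\Gamma e^{-w\cdot}\|_2\le\|Y(w+1/h+A)^{-1}b\|$. So (13) gives $\|\Gamma\|\le CK$.

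Finally, split both the input and the output of $\mathcal OY\mathcal C$ at time $h$. This gives
$$\|Y\|=\|\mathcal OY\mathcal C\|\le e^2\|\Gamma\|+2\|Ye^{-Ah}\|\le CK+2\|A\|.\qquad∎$$

Lemmas 5 and 6 yield an absolute constant $C_2$ such that
$$k(h-\sigma)\le C_2\big(\|A\|+1/\mu(\sigma)\big),\qquad0<\sigma\le h. \tag{16}$$
Indeed, they give this directly for $\sigma\ge1/\|A\|$. If $\sigma<1/\|A\|\le h$, use $k(h-\sigma)\le e\,k(h-1/\|A\|)$. If $h<1/\|A\|$, use $k(h)\le e\|A\|$.

It remains to remove the term $\|A\|$ from (16).

**Lemma 7.** *We have $\mu(h)\|A\|\le C$.*

**Proof.** Rescale time so that $\|A\|=1$. Put $K=2C_2$, and fix an absolute constant $s\in(0,\frac12)$ such that
$$e^{1/(8s)}>1+4(s+K)/s^2. \tag{17}$$
Suppose that $\mu(h)\ge L\ge2$. Then $h/2\ge L$ and $\mu(h/2)\ge1$, so $k(h/2)\le K$ by (16).

Each eigenvalue $p$ satisfies $|p|e^{L\operatorname{Re}p}\le K$, hence $(\operatorname{Re}p)^2\le K/L$. Lemma 4 gives $|\operatorname{Im}p|\le12\pi/L$. So, if $L$ exceeds an absolute constant, we have $|p_i|\le s/2$ for all $i$, and $Ke^{-sL}\le s/2$. We show that this is impossible.

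Let $\Omega=\|b\|^2=2\sum_i\operatorname{Re}p_i$. Then $\Omega=\|A+A^*\|\le2$. The strictly lower triangular part of $A$ has Frobenius norm at most $\Omega/\sqrt2$. Hence $1\le\frac14+\Omega/\sqrt2$, and $\Omega\ge1$.

Put $y=(s-A)^{-1}b$. Since $A-bb^*=-A^*$, we have $1+b^*y=\det(s+A^*)/\det(s-A)$. Therefore
$$|1+b^*y|^2=\prod_i\Big(1+\frac{4s\operatorname{Re}p_i}{|s-p_i|^2}\Big)\ge\prod_i\Big(1+\frac{\operatorname{Re}p_i}s\Big)\ge e^{\Omega/(4s)}\ge e^{1/(4s)}.$$

On the other hand,
$$Ay=\int_0^Le^{-st}Ae^{At}b\,dt+e^{-sL}Ae^{AL}y.$$
So $\|Ay\|\le K\|b\|/s+s\|y\|/2$. From $sy=Ay+b$, we deduce that $\|y\|\le2\|b\|(s+K)/s^2$. Thus $|1+b^*y|\le1+4(s+K)/s^2$, which contradicts (17). ∎

### 2.4 Necessary and sufficient conditions for robust stabilization

We can now state the main result.

**Theorem 1.** *There is an absolute constant $C_*$ such that the following hold for every stabilizable single-input plant (1), every $0<\delta<D_0$ and every $r\in(0,\infty]$.*

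1. *If some causal controller stabilizes (1), then $\Lambda\le C_*$.*
2. *If $J[k]<1/18$, then a state feedback stabilizes (1).*
3. *The two quantities satisfy $\Lambda\le J[k]\le\big(e+\log^+(h\,k(0))\big)\Lambda$.*
4. *Let $r\ge1$. If $\delta k(D_0)<1/\sqrt2$, then an LTI predictor feedback stabilizes (1). If $\delta k(D_0)>C_*$, then no causal controller does.*

**Proof.** (1) Up to a permutation, $\mathsf A$ is block diagonal. One block is the diagonal matrix of the eigenvalues on the imaginary axis. The other is the model of the remaining eigenvalues. So $k$ is the maximum of the two corresponding functions.

The first block contributes at most $12\pi$ to $\Lambda$, by Lemma 4. For the second, project (1) onto the corresponding spectral subspace. Then (16) and Lemma 7 give
$$\mu(\sigma)k(h-\sigma)\le C_2\big(\mu(h)\|\mathsf A\|+1\big)\le C,$$
where $k$ and $\mathsf A$ now refer to that block.

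(2) Apply Lemma 3 to $\bar k=k+\varepsilon'$ with $\varepsilon'>0$ small. By Lemma 1, $\bar k\ge k_\varepsilon$ on $[0,h]$ for small $\varepsilon$.

(3) The first inequality holds because $k$ is nondecreasing. If $r=\infty$ or $k(0)=0$, the two quantities are equal. Otherwise put $\sigma'=\min(h,\delta/r,1/k(0))$. The part of $J[k]$ over $[0,\sigma']$ is at most
$$r\sigma'k(h)\le e\,r\sigma'k(h-\sigma')\le e\Lambda.$$
On the rest of the interval of integration, $r\,k(h-\sigma)\le\Lambda/\sigma$. That part is therefore at most $\Lambda\log^+(hk(0))$.

(4) Sufficiency follows from Lemmas 1 and 3. For necessity, take $\sigma=\delta$ in (3), which gives $\Lambda\ge\delta k(D_0)$. ∎

**Remark 1.** The controller in item 4 is the usual Artstein predictor $z$ followed by a first-order filter:
$$\dot u=-2\kappa u-B^*P^{-1}\big((A+2\kappa)z+Bu\big).$$
Filtered predictors appear in [12]. The sufficiency in item 4 is a small-gain argument of a known type [7, 19]. The new statement is that this bound is optimal, up to an absolute factor, among all causal controllers.

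**Remark 2.** For $r<1/10$, the controller of Lemma 3 identifies the delay through small markers in the input. This relies on exact state measurements. If the current delay is measured, one can take $D_{\rm e}=D$ and omit the markers, and the controller becomes linear in $x$. Item 1 applies in both situations.

### 2.5 Applications

For a fixed plant, the logarithm in Theorem 1 disappears. Several inputs can also be allowed.

**Corollary 1.** *Let $\lambda=\max_i\operatorname{Re}p_i>0$. Let $q+1$ be the size of the largest Jordan block of $A$ whose eigenvalue has real part $\lambda$. Assume that $m=1$ or $q=0$. There are constants $c_A,C_A>0$, depending only on $(A,B)$, such that for $h\ge1$:*

- *if $\min(\delta,r)\,h^qe^{\lambda h}<c_A$, then a state feedback stabilizes (1);*
- *if $\min(\delta,r)\,h^qe^{\lambda h}>C_A$, then no causal controller stabilizes (1).*

**Proof.** Fix $\varepsilon=1$. A constant multiple $\bar k$ of $(1+t)^qe^{\lambda t}$ dominates $k_\varepsilon$, and $J[\bar k]\le\min(\delta,r/\lambda)\,\bar k(h)$. Lemma 3 gives the first claim.

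If $m=1$, then $k(t)$ is bounded below by a positive multiple of $(1+t)^qe^{\lambda t}$, and $\Lambda\ge\min(\delta,r)\,k(h-1)$. Theorem 1 gives the second claim.

If $q=0$, take a left eigenvector $\ell$ for an eigenvalue $p$ with real part $\lambda$. Then $\ell^*x$ obeys a scalar equation with scalar input $\ell^*Bu$, for which $k(t)=|p|e^{\lambda t}$. The results of Subsection 2.3 apply to it and give the same conclusion. ∎

In particular, fix the ratio $\delta/D_0\in(0,1)$, so that the relative uncertainty on the delay is of order one. As $r\to0$, the supremum of the tolerable values of $h$ is
$$h^*(r)=\frac1\lambda\Big(\log\frac1r-q\log\log\frac1r\Big)+O(1).$$
This quantifies the passage from the unlimited margins available for constant delays [9, 18] to the finite margins for fast-varying ones.

**Example 1.** Let $m=1$ and $\lambda=0$. Then $k$ is constant and equal to $\varpi=\max_i|p_i|$, so
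$$\Lambda=J[k]=\varpi\min(\delta,rh).$$
This quantity decides stabilizability up to absolute constants. If all the unstable poles are at the origin, there is no limitation.

**Example 2.** The first example of [15] has poles $(1\pm j\sqrt3)/2$ and $D_0=1$. Formula (2) gives $k(1)\approx2.77$, so every $\delta\le0.254$ is tolerated, at any rate. The LMI of [15] certifies $\delta=0.078$. That figure is for a prescribed gain and the decay rate $0.2$, whereas we only guarantee some positive decay rate.

## 3 Extension to a class of diagonal infinite-dimensional systems

### 3.1 Problem setting

We consider the boundary control systems of [15, Sec. 3]. The state is $X(t)=\sum_{i\ge1}c_i(t)\phi_i$, where $(\phi_i)$ is a Riesz basis of a Hilbert space $\mathcal H$, and
$$\dot c_i(t)=\lambda_ic_i(t)+b_iu(t-D(t)),\qquad b_i\in\mathbb K^{1\times m}. \tag{18}$$
The eigenvalues $\lambda_i$ are distinct. Solutions are defined mode by mode. Stabilization is understood as in Definition 1, with the norm of $\mathcal H$.

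**Assumption 1.** There are $n\ge1$ and $\alpha>0$ such that:

- $\operatorname{Re}\lambda_i\ge0$ and $b_i\ne0$ for $i\le n$;
- $\operatorname{Re}\lambda_i\le-\alpha$ for $i>n$;
- $\sum_{i>n}\|b_i\|^2/|\operatorname{Re}\lambda_i|^2<\infty$.

A summability condition of this kind is used in [16] to remove the rate bound required in [15].

### 3.2 Exponential stabilizability

**Theorem 2.** *Let Assumption 1 hold, and let $k$ be given by (2) with $p_i=\lambda_i$ for $i\le n$. If $m=1$, then Theorem 1 holds for (18), with the same absolute constants. If $\max_i\operatorname{Re}\lambda_i>0$, then Corollary 1 holds for (18) with $q=0$, for any $m$.*

**Proof.** The first $n$ equations form a controllable system of the form (1), with a diagonal matrix. A controller that stabilizes (18) also stabilizes this subsystem. This gives the necessary conditions.

Conversely, apply to this subsystem the feedback of Lemma 3. Then $\|v(t)\|\le C_3e^{-\kappa t}\|X(0)\|_{\mathcal H}$ for some $C_3>0$, and we may assume that $\kappa\le\alpha/2$. For $i>n$, variation of constants gives
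$$|c_i(t)|\le e^{-\kappa t}\Big(|c_i(0)|+\frac{2C_3\|b_i\|}{|\operatorname{Re}\lambda_i|}\,\|X(0)\|_{\mathcal H}\Big).$$
The right side is square summable by Assumption 1. The Riesz basis inequalities then yield the exponential decay of $\|X(t)\|_{\mathcal H}$. ∎

## 4 Illustrative example

Consider the reaction–diffusion equation of [15], actuated here at one end only:
$$y_t=\tfrac12y_{xx}+\tfrac12y\ \text{ on }(0,2\pi),\qquad y(t,0)=u(t-D(t)),\qquad y(t,2\pi)=0.$$
We have $\lambda_i=\frac12-\frac{i^2}8$, and $b_i$ is a nonzero multiple of $i$. Assumption 1 holds with $n=2$, $\lambda_1=0.375$ and $\lambda_2=0$. Hence
$$k(t)=0.375\,e^{0.375t}.$$
Theorem 2 gives the following guarantees, each with some positive decay rate.

- For $D_0=1$, every amplitude $\delta<1$ is tolerated, at any rate. The value certified in [15], with two actuators and the decay rate $0.2$, is $0.260$.
- For $D_0=5$, every $\delta\le0.289$ is tolerated, at any rate.
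- For $D_0=5$, every $\delta<5$ is tolerated if $r\le1.3\times10^{-3}$, because $J[k]\le r(e^{3.75}-1)<1/18$.

Conversely, for every causal controller, $\min(\delta,r)$ must be $O(e^{-0.375h})$ as $h\to\infty$. No change of design removes this exponential loss.

## 5 Conclusion

The robustness achievable against an uncertain time-varying input delay is governed by the function $k$ of the unstable poles. For fast-varying delays and a single input, a linear predictor is optimal among all causal controllers up to an absolute factor. For general bounds on amplitude and rate, the threshold is determined up to a constant for each such plant, and it is reached by a predictor that forecasts the delay.

Three points remain open. We have not optimized the constant $C_*$. We do not know whether the logarithm in Theorem 1 can be removed uniformly over all plants when $r<1$. For several inputs, our constants depend on the plant, and the necessary condition is matched only when the dominant eigenvalues are semisimple.
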